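\documentclass[11pt]{article}

\title{Sampling L{\'e}vy-driven causal CARMA random fields:\\ ARMA representations and their order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\numberwithin{equation}{section}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\halmos}{\quad\hfill $\Box$}

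\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{Proof}{Proof}

\begin{document}

\maketitle

\begin{abstract}
We prove that every Lévy-driven causal CARMA random field on $\bbr^d$ with finite variance becomes an ARMA random field when it is observed on a rectangular lattice. This was known on the plane, for commuting coefficient matrices and under a spectral condition. We also determine exactly when the ARMA noise is i.i.d. The moving average part may have infinitely many terms, and we ask when a representation of finite order exists. For a CARMA$(p,q)$ random field with $d\geq2$ and coprime polynomials, it exists either on all lattices or on a null set of them. The first case occurs only for $p=1$ and for one family of CARMA$(2,1)$ random fields on the plane. For general coefficient matrices, at most one of which is not diagonalizable, the first case occurs if and only if the kernel is separable.
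\end{abstract}

\section{Introduction}

Continuous-time autoregressive moving average (CARMA) processes go back to \citet{Doob44}. Much of their statistical theory rests on one fact: a CARMA$(p,q)$ process with finite variance, observed at equidistant times, is an ARMA$(p,p-1)$ process driven by a weak white noise (cf. \citet{Brockwell09}). This noise is in general not i.i.d. (cf. \citet{Schlemm12}).

\citet{Pham18} extended the model to several parameters. His causal CARMA random field is
\begin{equation}\label{field}
Y(t)=\int_{-\infty}^{t_1}\cdots\int_{-\infty}^{t_d} b^\top\ee^{A_1(t_1-s_1)}\cdots\ee^{A_d(t_d-s_d)}c\,\La(\dd s),\quad t\in\bbr^d,
\end{equation}
where $\La$ is a homogeneous Lévy basis and $A_1,...,A_d$ are $p\times p$ companion matrices. With general matrices, $Y$ is called a GCARMA random field. Theorem~4.13 of \cite{Pham18} states that $(Y(k))_{k\in\bbz^2}$ is an ARMA random field if $d=2$, the matrices $A_1$ and $A_2$ commute, and the logarithm of a certain spectral density is integrable. It also lists three cases in which the noise is i.i.d. Companion matrices commute only if they are equal, and \citet[Section~2]{Klueppelberg19} record that it is not known whether the sampling property holds for the whole class.

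Moreover, the moving average part in that theorem is indexed by a lexicographic interval, which is an infinite set. Two examples in \cite{Pham18}, both treated by computer algebra, show that a finite moving average part may or may not exist, and that article ends by asking for necessary and sufficient conditions. \citet{Amendola19} subsequently studied the algebraic variety formed by the autocovariances of finite moving averages. For strictly positive trigonometric polynomials in two variables, criteria for a factorization with prescribed location of zeros are due to \citet{Geronimo04} and \citet{Geronimo14}. These works do not say which CARMA random fields meet their conditions.

We answer the first question in full. The ARMA representation exists for every GCARMA random field with finite variance, in every dimension and on every lattice $h_1\bbz\times\cdots\times h_d\bbz$ (cf. Theorem~\ref{ARMA}). If $\La$ is not Gaussian, the noise is i.i.d. only for the CAR$(1)$ random field and its aliases (cf. Theorem~\ref{iid}).

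For the second question, let $\calh$ be the set of meshes $h\in(0,\infty)^d$ for which the sampled field has a real ARMA representation of some finite order. Proposition~\ref{criterion} gives an exact algebraic criterion for $h\in\calh$, and we deduce conditions on the model itself. If at most one $A_i$ is not diagonalizable, then $\calh$ contains every mesh when the kernel in \eqref{field} is separable, and is a null set otherwise (cf. Theorem~\ref{split}). It is natural to expect this without any assumption on the matrices, but that is false. For the non-separable kernel
\begin{equation}\label{exotic}
\big(1+\la(s_1+s_2)\big)\ee^{\la(s_1+s_2)},\quad s_1,s_2\geq0,\quad\la<0,
\end{equation}
every mesh belongs to $\calh$. Theorem~\ref{class} shows that among CARMA random fields with coprime polynomials this is the only exception, for all $d\geq2$ and all multiplicities of the roots. Finally, a planar CARMA random field with $p\geq2$, coprime polynomials, distinct roots and algebraic coefficients never has finite order on $\bbz^2$ (cf. Theorem~\ref{square}).

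The main idea is to let $h$ become complex. Poles of the sampled spectral density then collide, and the factorization that a finite moving average requires can be tested at the collision. We combine this with two classical tools: the half-space factorization of \citet{Whittle54} and \citet{Helson58}, and the appearance of Eulerian polynomials under fast sampling (cf. \citet{Astrom84}, \citet{Weller01} and \citet{Brockwell13}).

Section~\ref{prelim} fixes the model and studies a sampling operator on rational functions. Section~\ref{sampling} establishes the ARMA representation and examines its noise. Section~\ref{finite} treats representations of finite order and closes with the cases that remain open.

We write $\bi$ for the imaginary unit, $\bbt$ for the unit circle, $e_1,...,e_d$ for the unit vectors, $\one=(1,...,1)$, $\odot$ for the componentwise product and $\preceq$ for the lexicographic order on $\bbz^d$. Further, $z^k=z_1^{k_1}\cdots z_d^{k_d}$, and $B=(B_1,...,B_d)$ are the backshift operators. For functions of a Laplace variable $x$ we set $r^-(x)=r(-x)$. For functions of a lattice variable $z$ we set $F^*(z)=F(1/z_1,...,1/z_d)$, without complex conjugation. The letter $C$ stands for non-zero constants.

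\section{CARMA random fields and the sampling operator}\label{prelim}

Let $\La$ be a homogeneous Lévy basis on $\bbr^d$ with Lévy measure $\nu$ and finite, non-zero variance. We normalize it to have mean zero and variance one, so that $u\mapsto\int u\,\dd\La$ is an isometry on $L^2(\bbr^d)$. By \citet[Theorem~2.7]{Rajput89}, a pair $(\int u_1\,\dd\La,\int u_2\,\dd\La)$ is infinitely divisible, and its Lévy measure is the image of $\dd s\,\nu(\dd y)$ under $(s,y)\mapsto y(u_1(s),u_2(s))$, with the origin removed.

\begin{Definition}[cf. \cite{Pham18}]
Let $b,c\in\bbr^p$, and let $A_1,...,A_d\in\bbr^{p\times p}$ have eigenvalues with strictly negative real parts. The \emph{GCARMA random field} is $Y(t)=\int g(t-s)\,\La(\dd s)$, where the \emph{kernel} is
\[
g(s)=b^\top\ee^{A_1s_1}\cdots\ee^{A_ds_d}c,\quad s\in[0,\infty)^d,
\]
and $g=0$ elsewhere. We always assume $g\not\equiv0$. The kernel is \emph{separable} if $g(s)=g_1(s_1)\cdots g_d(s_d)$.

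We call $Y$ a \emph{CARMA$(p,q)$ random field} if $c=(0,...,0,1)^\top$, the polynomial $b(z)=b_0+\cdots+b_{p-1}z^{p-1}$ formed from the entries of $b$ has degree $q$, and each $A_i$ is the companion matrix of a monic polynomial $a_i$. The last condition means that
\begin{equation}\label{companion}
A_iv(z)=zv(z)-a_i(z)c,\quad v(z)=(1,z,...,z^{p-1})^\top.
\end{equation}
For $q=0$ one speaks of a CAR$(p)$ random field.\halmos
\end{Definition}

Let $m_i$ be the minimal polynomial of $A_i$ and $p_i\leq p$ its degree. The Laplace transform of $g$ is
\begin{equation}\label{laplace}
\hat g(x)=b^\top(x_1I-A_1)^{-1}\cdots(x_dI-A_d)^{-1}c=\frac{G(x)}{m_1(x_1)\cdots m_d(x_d)},
\end{equation}
where $G\neq0$ is a polynomial of degree less than $p_i$ in $x_i$. Put $f=\hat g\hat g^-$. Then $f=f^-$, and $f(\bi\omega)=|\hat g(\bi\omega)|^2$ is the Fourier transform of the autocovariance function $\ga$ of $Y$.

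Let $\calr$ be the space of rational functions of one variable that are $O(|x|^{-2})$ at infinity. For $r\in\calr$ and $h\in\bbc$ define
\[
S_hr(z)=\sum_{\al}\Res_{\xi=\al}\frac{r(\xi)}{1-\ee^{h\xi}z},\qquad \Gamma_r(t)=\sum_{\al}\Res_{\xi=\al}r(\xi)\ee^{t\xi},
\]
where $\al$ runs through the distinct poles of $r$. Note that $\Gamma_r(t)$ is a sum of terms $\ee^{\al t}$ times polynomials, whose degrees are the pole orders minus one. It determines $r$, and $\Gamma_{r^-}(t)=-\Gamma_r(-t)$.

\begin{Lemma}\label{basic}
Let $0\neq r\in\calr$ have the poles $\al_1,...,\al_n$, repeated according to their order, and put $\sigma=\al_1+\cdots+\al_n$.
\begin{enumerate}
\item[(1)] A term $(x-\al)^{-M}$ in the partial fraction expansion of $r$ contributes to $S_hr$ the term $h^{M-1}(1-\ee^{h\al}z)^{-M}$ plus lower powers of $(1-\ee^{h\al}z)^{-1}$. In particular, for small $h>0$ the operator $S_h$ preserves pole orders and is injective on functions with poles in a given finite set.
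\item[(2)] We have
\[
S_hr(z)=\frac{zN_h(z)}{\prod_{j=1}^n(1-\ee^{h\al_j}z)},\qquad N_h(z)=\Gamma_r(h)+\cdots\pm\ee^{h\sigma}\Gamma_r(-h)z^{n-2},
\]
where the coefficients of the polynomial $N_h$ are entire functions of $h$.
\item[(3)] $S_h(r^-)=(S_hr)^*$.
\item[(4)] $hS_hr(\ee^{-hx})=\sum_{l\in\bbz}r(x+2\pi\bi l/h)$ for $h>0$.
\end{enumerate}
\end{Lemma}
\begin{Proof}
Part (1) follows by differentiating $(1-\ee^{h\xi}z)^{-1}$ in $\xi$. The residues of $r$ sum to zero. Hence $S_hr(z)=\Gamma_r(h)z+O(z^2)$ at $0$ and $S_hr(z)=-\Gamma_r(-h)/z+O(z^{-2})$ at infinity, which gives (2). The same fact and the identity $(1-u)^{-1}+(1-1/u)^{-1}=1$ give (3). For (4), apply the residue theorem to $r(\xi)/(1-\ee^{h(\xi-x)})$ on large circles that stay away from its poles.\halmos
\end{Proof}

For $\kappa\geq2$ the Eulerian polynomial $E_\kappa$ is defined by $\sum_{j\geq1}j^{\kappa-1}z^j=zE_\kappa(z)/(1-z)^\kappa$. It is palindromic of degree $\kappa-2$, and its roots are simple and negative (see e.g. \cite{Weller01}). Consequently, $E_\kappa(-1)=0$ if and only if $\kappa$ is odd.

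\begin{Lemma}\label{small}
In the setting of Lemma~\ref{basic}, suppose that $r(x)\sim Cx^{-\kappa}$ at infinity.
\begin{enumerate}
\item[(1)] As $h\downarrow0$, the function $h^{1-\kappa}S_hr(z)$ converges locally uniformly on $\bbc\setminus\{0,1\}$ to a non-zero multiple of $zE_\kappa(z)/(1-z)^\kappa$.
\item[(2)] If $\kappa$ is even and $x_0$ is not a pole of $r$, then $S_hr(\ee^{-hx_0})\neq0$ for all small $h>0$.
\item[(3)] If $\kappa$ is even, then $N_h$ has $n-2$ distinct non-zero roots for all small $h>0$.
\end{enumerate}
\end{Lemma}
\begin{Proof}
Put $z=\ee^{-y}$ and $x=y/h$ in Lemma~\ref{basic}(4). By dominated convergence, $h^{1-\kappa}S_hr(z)$ tends to $C\sum_l(y+2\pi\bi l)^{-\kappa}$. This is $C$ times the image of $x^{-\kappa}$ under $S_1$, which equals $zE_\kappa(z)/((\kappa-1)!(1-z)^\kappa)$. This proves (1).

Now let $\kappa$ be even. The same formula gives, uniformly for bounded $x$,
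\[
hS_hr(\ee^{-hx})=r(x)+h^\kappa(C'+o(1)),\qquad C'=C\sum_{l\neq0}(2\pi\bi l)^{-\kappa}\neq0,
\]
and (2) follows. At a zero $x_0$ of $r$ of multiplicity $\mu$, substitute $x=x_0+h^{\kappa/\mu}\xi$ and divide by $h^\kappa$. The limit has the form $C''\xi^\mu+C'$ with $C''\neq0$, so it has $\mu$ distinct zeros. By Hurwitz's theorem, the $n-\kappa$ zeros of $r$ thus produce $n-\kappa$ distinct zeros of $S_hr$, all tending to $z=1$. Part (1) produces $\kappa-2$ further ones near the roots of $E_\kappa$.\halmos
\end{Proof}

\section{Sampling on a rectangular lattice}\label{sampling}

For $h\in(0,\infty)^d$ the sampled field is $Y^h_k=Y(h\odot k)$, $k\in\bbz^d$. A \emph{white noise} is a real, centered and orthonormal family $(Z_k)_{k\in\bbz^d}$.

By \eqref{laplace}, $f$ is a finite sum of products $r_1(x_1)\cdots r_d(x_d)$, where $r_i\in\calr$ has the denominator $m_im_i^-$. Letting $S_{h_i}$ act on the $i$th variable, we may therefore define for every $h\in\bbc^d$
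\[
F_h=S_{h_1}\cdots S_{h_d}f,\qquad \Phi_h(z)=\prod_{i=1}^d\prod_{m_i(\la)=0}(1-\ee^{h_i\la}z_i),\qquad P_h=\Phi_h\Phi_h^*F_h,
\]
where roots are counted with multiplicity. By Lemma~\ref{basic}, $P_h=P_h^*$ is a Laurent polynomial whose exponents $k$ satisfy $|k_i|\leq p_i-1$. Its coefficients are entire functions of $h$.

\begin{Proposition}\label{positive}
For $h\in(0,\infty)^d$, the autocovariance generating functions of $Y^h$ and of $U^h:=\Phi_h(B)Y^h$ are $F_h$ and $P_h$. Both are strictly positive on $\bbt^d$.
\end{Proposition}
\begin{Proof}
By Lemma~\ref{basic}(4),
\[
F_h(\ee^{-\bi\omega_1},...,\ee^{-\bi\omega_d})=\frac1{h_1\cdots h_d}\sum_{l\in\bbz^d}\Big|\hat g\Big(\bi\frac{\omega_1+2\pi l_1}{h_1},...,\bi\frac{\omega_d+2\pi l_d}{h_d}\Big)\Big|^2 .
\]
Fourier inversion shows that this function has the Fourier coefficients $\ga(h\odot k)$. The sum is positive because the polynomial $G\neq0$ cannot vanish on a product of $d$ infinite sets. Finally, $\Phi_h$ is real and has no zeros on $\bbt^d$.\halmos
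\end{Proof}

The spectral condition in \cite{Pham18} is therefore always satisfied.

\begin{Theorem}\label{ARMA}
Let $Y$ be a GCARMA random field on $\bbr^d$ and $h\in(0,\infty)^d$. Then
\[
\Phi_h(B)Y^h_t=\sum_{0\preceq k\preceq(p_1-1,...,p_d-1)}\theta_kZ_{t-k},\quad t\in\bbz^d,
\]
where the coefficients $\theta_k$ are real and decay exponentially, and the white noise $Z$ is the normalized lexicographic innovation of $Y^h$.
\end{Theorem}
\begin{Proof}
By Proposition~\ref{positive}, $\log P_h$ is real analytic on $\bbt^d$. Thus $\log P_h=\sum_kw_kz^k$ with real $w_k=w_{-k}$ and $\sum_k|w_k|\ee^{\eps\|k\|}<\infty$ for some $\eps>0$. The series with finite norm of this kind form a Banach algebra, and those supported on $\{k\succeq0\}$ form a closed subalgebra $\calw$. Put
\[
\theta(z)=\exp\Big(\frac{w_0}2+\sum_{k\succ0}w_kz^k\Big).
\]
Then $\theta,1/\theta\in\calw$ and $\theta\theta^*=P_h$. In the identity $\theta=P_h\cdot(1/\theta)^*$, the exponents of the first factor are $\preceq(p_1-1,...,p_d-1)$ and those of the second are $\preceq0$. This gives the support of $\theta$. The field $Z=\theta(B)^{-1}U^h$ has the autocovariance generating function $1$. For small $\eps$ we also have $1/\Phi_h\in\calw$. Hence $Y^h$ and $Z$ span the same lexicographic pasts, and $Z$ is the normalized innovation.\halmos
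\end{Proof}

\begin{Theorem}\label{iid}
In the setting of Theorem~\ref{ARMA}, the following are equivalent.
\begin{enumerate}
\item[(a)] The noise $Z$ is i.i.d.
\item[(b)] $Y^h=\psi(B)Z'$ for an i.i.d. white noise $Z'$ and real, square summable coefficients $(\psi_k)_{k\in\bbz^d}$.
\item[(c)] $\La$ is Gaussian, or there are constants $\rho_i$ such that
\begin{equation}\label{alias}
g(s+h_ie_i)=\rho_ig(s),\quad s\in[0,\infty)^d,\quad i=1,...,d.
\end{equation}
\end{enumerate}
If no two distinct eigenvalues of the same $A_i$ differ by an integer multiple of $2\pi\bi/h_i$, then \eqref{alias} holds if and only if $Y$ is a CAR$(1)$ random field.
\end{Theorem}
\begin{Proof}
Clearly (a) implies (b). Assume (b) and $\nu\neq0$. Since $|\psi|^2=F_h$ is bounded away from zero and infinity, $Z'=\psi(B)^{-1}Y^h$ in mean square. By the isometry, $Z'_k=\int u(h\odot k-s)\,\La(\dd s)$ for some $u\in L^2(\bbr^d)$, and
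\[
g=\sum_k\psi_ku(\cdot-h\odot k)\quad\text{in }L^2(\bbr^d).
\]
For $k\neq0$ the pair $(Z'_0,Z'_k)$ has independent components, so its Lévy measure is concentrated on the coordinate axes. As $\nu\neq0$, this forces $u(s)u(s+h\odot k)=0$ for almost all $s$.

The kernel is real analytic on the orthant and hence non-zero almost everywhere on it. For almost every $s\in\prod_i[0,h_i)$ there is thus exactly one $j\in\bbz^d$ with $u(s+h\odot j)\neq0$. Some value $j$ occurs on a set of positive measure. Almost everywhere on this set, $g(s+h\odot k)=\psi_{k-j}u(s+h\odot j)$ for all $k$. So \eqref{alias} holds there with $\rho_i=\psi_{e_i-j}/\psi_{-j}$, and by analyticity it holds on the whole orthant.

Assume (c). A Gaussian white noise is i.i.d. Under \eqref{alias} we have $|\rho_i|<1$, because $g$ decays, and
\[
\prod_{i=1}^d(1-\rho_iB_i)Y^h_k=\int_{\prod_i(h_i(k_i-1),\,h_ik_i]}g(h\odot k-s)\,\La(\dd s).
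\]
The right-hand side is i.i.d. The filter and its inverse are supported on $\{k\succeq0\}$, so the right-hand side is a multiple of the innovation $Z$. This proves (a).

For the last claim, write $g(s)=\sum_\la q_\la(s)\ee^{\la\cdot s}$ with polynomials $q_\la\neq0$ and distinct vectors $\la$ of eigenvalues. Then \eqref{alias} says that $\ee^{h_i\la_i}q_\la(s+h_ie_i)=\rho_iq_\la(s)$ for all $\la$ and $i$. Equivalently, each $q_\la$ is constant and $\ee^{h_i\la_i}=\rho_i$. Under the stated assumption only one $\la$ can occur.\halmos
\end{Proof}

\section{Representations of finite order}\label{finite}

\subsection{An algebraic criterion}

\begin{Definition}
We say that $Y^h$ has \emph{finite order} if $\phi(B)Y^h=\theta(B)Z$ for some real polynomials $\phi\neq0$ and $\theta$, of any degrees, and some white noise $Z$. The set of all such $h\in(0,\infty)^d$ is denoted by $\calh$.

An irreducible Laurent polynomial $\chi$ is \emph{self-reciprocal} if $\chi^*$ equals $\chi$ up to a unit, that is, up to a non-zero multiple of a monomial. A \emph{norm} is a function $\Theta\Theta^*$ with $\Theta$ a complex rational function.\halmos
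\end{Definition}

We require real coefficients, as in \cite{Amendola19}, whereas \cite{Pham18} also admits complex ones. By unique factorization, \emph{every self-reciprocal irreducible factor of a non-zero norm has even multiplicity}, where factors of the denominator count negatively.

\begin{Proposition}\label{criterion}
For $h\in(0,\infty)^d$ the following are equivalent.
\begin{enumerate}
\item[(a)] $h\in\calh$.
\item[(b)] Every self-reciprocal irreducible factor of $P_h$ over $\bbr$ has even multiplicity.
\item[(c)] $U^h=\theta(B)Z$ for a white noise $Z$ and a real polynomial $\theta$ of degree at most $p_i-1$ in $z_i$, $i=1,...,d$.
\end{enumerate}
\end{Proposition}
\begin{Proof}
Under (a) we have $\phi\phi^*P_h=(\theta\Phi_h)(\theta\Phi_h)^*$, and unique factorization gives (b). Assume (b). Since $P_h=P_h^*$, the factors that are not self-reciprocal come in pairs $\chi,\chi^*$ of equal multiplicity. So $P_h=u\theta\theta^*$ with a real Laurent polynomial $\theta$ and a unit $u$. From $u=u^*$ and $P_h(\one)>0$ we see that $u$ is a positive constant, which we absorb into $\theta$. The exponents of $z_i$ in $\theta$ have half the range of those in $P_h$. After multiplication by a monomial, $\theta$ is thus a polynomial as in (c). It has no zeros on $\bbt^d$, so $Z=\theta(B)^{-1}U^h$ is a white noise. Finally, (c) implies (a).\halmos
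\end{Proof}

In particular, nothing is gained by allowing higher orders. If $g$ is separable, then $P_h$ is a product of positive trigonometric polynomials in one variable each, and the Fejér--Riesz theorem gives $\calh=(0,\infty)^d$.

\begin{Example}[Order two on the plane]
Let $d=p=2$, let $\hat\ga(k)$ be the coefficients of $P_h$, and put $P_{\pm\pm}=P_h(\pm1,\pm1)$. Then $h\in\calh$ if and only if
\[
4\,|\hat\ga(1,1)-\hat\ga(1,-1)|=\Big|\sqrt{P_{++}P_{--}}-\sqrt{P_{+-}P_{-+}}\Big|.
\]
Indeed, a real $\theta$ of degree at most one in each variable is determined by its four values $\theta_{\pm\pm}$, which may be prescribed freely. Comparing the five independent coefficients shows that $\theta\theta^*=P_h$ if and only if
\[
\theta_{\pm\pm}^2=P_{\pm\pm}\quad\text{and}\quad\theta_{++}\theta_{--}-\theta_{+-}\theta_{-+}=4\big(\hat\ga(1,1)-\hat\ga(1,-1)\big).
\]
In this case $\theta$ has no zeros on $\bbt^2$, so $\theta(\cdot,1)$ and $\theta(\cdot,-1)$ have equally many zeros in the unit disc. Hence the two products have the same sign. The criterion is a real counterpart of the quartic equation found in \cite{Amendola19}.\halmos
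\end{Example}

Let $\calv$ be the set of all $\theta\theta^*$, where $\theta$ is a complex polynomial of degree at most $p_i-1$ in $z_i$. As observed in \cite{Amendola19}, the quadratic map $\theta\mapsto\theta\theta^*$ vanishes only at $0$ and therefore defines a morphism of projective spaces. This morphism is defined over $\mathbb{Q}$ and has a closed image. So $\calv$ is the common zero set of a family of polynomials with rational coefficients. Consider the condition
\begin{equation}\label{V}
P_h\in\calv\quad\text{for all }h\in\bbc^d.
\end{equation}
It implies that $F_h=(\theta/\Phi_h)(\theta/\Phi_h)^*$ is a norm for all $h\in\bbc^d$.

\begin{Lemma}\label{closed}~
\begin{enumerate}
\item[(1)] If \eqref{V} fails, then $\calh$ is a Lebesgue null set.
\item[(2)] Let $\Theta_n$ be rational functions of bounded degree such that $\Theta_n\Theta_n^*$ converges pointwise on a non-empty open set to a rational function. Then the limit is a norm.
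\end{enumerate}
\end{Lemma}
\begin{Proof}
(1) For some polynomial $\Delta$ vanishing on $\calv$, the entire function $h\mapsto\Delta(P_h)$ is not identically zero. It vanishes on $\calh$ by Proposition~\ref{criterion}.

(2) Write $\Theta_n=c_nu_n/v_n$, where the coefficient vectors of the polynomials $u_n$ and $v_n$ have length one. Along a subsequence, $u_n\to u\neq0$ and $v_n\to v\neq0$. Evaluation at a point where $uu^*vv^*\neq0$ shows that $c_n^2$ converges along it.\halmos
\end{Proof}

\subsection{Diagonalizable matrices}

\begin{Theorem}\label{split}
Let $Y$ be a GCARMA random field on $\bbr^d$, $d\geq2$.
\begin{enumerate}
\item[(1)] If $\calh$ is not a null set and $A_i$ is diagonalizable over $\bbc$, then $g$ is the product of a function of $s_i$ and a function of the other coordinates.
\item[(2)] Suppose that at most one of $A_1,...,A_d$ is not diagonalizable. Then $\calh=(0,\infty)^d$ if $g$ is separable, and $\calh$ is a null set otherwise.
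\end{enumerate}
\end{Theorem}
\begin{Proof}
Part (2) follows from (1) and the remark after Proposition~\ref{criterion}. The proof of (1) uses only $f$, so we may take $i=1$. We write $x=(x_1,x')$, and similarly for other vectors. By Lemma~\ref{closed}, condition \eqref{V} holds.

\medskip\noindent\textbf{Step 1: $f$ is even in $x_1$.}
The poles of $f$ in $x_1$ are simple, so $f=\sum_\al r_\al(x')/(x_1-\al)$, where $r_\al=0$ for all but finitely many $\al\neq0$. We must show that $r_\al+r_{-\al}=0$ for all $\al$. Otherwise, choose $\la$ of maximal modulus with $r_\la+r_{-\la}\neq0$. Take small $h_2,...,h_d>0$, put $R_\al=S_{h_2}\cdots S_{h_d}r_\al$, and let $h_1=\pi\bi/\la$. Then
\[
F_h(z)=\sum_\al\frac{R_\al(z')}{1-\ee^{h_1\al}z_1},
\]
and $\ee^{h_1\al}=-1$ exactly when $\al$ is an odd multiple of $\la$. By maximality, the coefficient of $(1+z_1)^{-1}$ is $R_\la+R_{-\la}$, which is non-zero by Lemma~\ref{basic}(1). The self-reciprocal factor $1+z_1$ therefore has multiplicity $-1$ in the norm $F_h$, a contradiction.

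By Lemma~\ref{basic}(3) and $f=f^-$, the function $F_h$ is now invariant under the two maps $\iota_1(z)=(1/z_1,z')$ and $\iota'(z)=(z_1,1/z_2,...,1/z_d)$.

\medskip\noindent\textbf{Step 2: slices with simple zeros.}
Let $\mathcal A_j$ be the multiset of poles of $f$ in the variable $x_j$, and let $n_j$ be its size. By Lemma~\ref{basic}(2),
\[
F_h(z)=\frac{z_1\cdots z_d\,Q_h(z)}{\prod_j\prod_{\al\in\mathcal A_j}(1-\ee^{h_j\al}z_j)},
\]
where $Q_h$ has degree at most $n_j-2$ in $z_j$ and depends holomorphically on $h\in\bbc^d$. Call a polynomial in $z_j$ \emph{good} if it is non-zero and has $n_j-2$ distinct non-zero roots. We claim that for almost all $h\in(0,\infty)^d$:
\begin{enumerate}
\item[(i)] $Q_h(z_1,\one)$ is good;
\item[(ii)] for each $j\geq2$, the polynomial $Q_h$ becomes a good polynomial in $z_j$ when we put $z_1=1$ and give the remaining variables suitable values in $\bbt$.
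\end{enumerate}
Goodness means that the two extreme coefficients and the discriminant do not vanish. These are entire in $h$, so it suffices to find one $h$ for each of the $d$ conditions.

For (i), fix $h'\in(0,\infty)^{d-1}$ and let $r(x_1)=(S_{h_2}\cdots S_{h_d}f)(x_1,\one)$. By Lemma~\ref{basic}(4), $r$ is non-negative on the imaginary axis and not identically zero. So it vanishes to even order at infinity. Up to a non-zero constant, $Q_h(z_1,\one)$ is the polynomial $N_{h_1}$ of $r$, multiplied by $1-\ee^{h_1\al}z_1$ for those $\al\in\mathcal A_1$ that are not poles of $r$. These $\al$ are distinct. By Lemma~\ref{small}(2) and (3), the product is good for small $h_1>0$.

For (ii), consider for each $\al\in\mathcal A_j$ the leading Laurent coefficient of $f$ along $x_j=\al$. It is a non-zero function of the other variables and is even in $x_1$. Apply $S_{h_1}$ and put $z_1=1$. By Lemma~\ref{small}(2) with $x_0=0$, the result is not identically zero for small $h_1>0$. By Lemma~\ref{basic}(1), it remains non-zero when we apply $S_{h_l}$ with small $h_l>0$ for $l\neq1,j$ and evaluate at generic $z_l\in\bbt$. The same operations therefore turn $f$ into a function $r(x_j)$ whose multiset of poles is exactly $\mathcal A_j$. This function is non-negative on the imaginary axis, so Lemma~\ref{small}(3) gives (ii) for small $h_j>0$.

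\medskip\noindent\textbf{Step 3: separation.}
Fix $h$ satisfying (i) and (ii). Suppose that an irreducible factor $\chi$ of $Q_h$ involves both $z_1$ and some $z_j$, $j\geq2$. The slice in (i) has full degree, so $\chi(z_1,\one)$ has positive degree and hence a root $\zeta\neq0$. This is a simple root of $Q_h(z_1,\one)$. Thus $\chi$ has multiplicity one, and it is the only irreducible factor of $Q_h$ that vanishes at $(\zeta,\one)$. Up to a unit, $\chi\circ\iota'$ is also a factor of $Q_h$, and it vanishes at the same point. So $\chi\circ\iota'$ equals $\chi$ up to a unit. The same argument with (ii) applies to $\chi\circ\iota_1$. Hence $\chi$ is a self-reciprocal factor of multiplicity one in the norm $F_h$, which is impossible.

It follows that $F_h$ is a function of $z_1$ times a function of $z'$. Comparing Fourier coefficients gives $\ga(t)\ga(0)=\ga(t_1,0)\ga(0,t')$ for $t=h\odot k$. As this holds for almost all $h$, it holds for all $t\in\bbr^d$ by continuity. So $G(x)G(-x)$ is a polynomial in $x_1$ times a polynomial in $x'$. By unique factorization the same is true of $G$, and \eqref{laplace} gives the claim.\halmos
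\end{Proof}

The next example shows that two non-diagonalizable matrices cannot be allowed in part (2).

\begin{Example}[Non-separable kernels of finite order on every lattice]\label{laguerre}
For $\la_i<0$ let $\ell_{i,0}(s)=\ee^{\la_is}$ and $\ell_{i,1}(s)=(1+2\la_is)\ee^{\la_is}$. For $\delta\in\{0,1\}^d$ and real $u,v\neq0$ consider
\begin{equation}\label{binomial}
g(s)=u\prod_{i=1}^d\ell_{i,\delta_i}(s_i)+v\prod_{i=1}^d\ell_{i,1-\delta_i}(s_i),\quad s\in[0,\infty)^d.
\end{equation}
This is a GCARMA kernel: let $A_i$ act on the $i$th factor of $(\bbr^2)^{\otimes d}$ as the companion matrix of $(z-\la_i)^2$. It is not separable for $d\geq2$. We show that nevertheless $\calh=(0,\infty)^d$.

Dropping the index $i$, we have $\hat\ell_0=(x-\la)^{-1}$ and $\hat\ell_1=(x+\la)(x-\la)^{-2}$. Therefore
\[
\hat\ell_0\hat\ell_0^-=\hat\ell_1\hat\ell_1^-=\frac1{\la^2-x^2},\qquad\hat\ell_1\hat\ell_0^-=-\frac1{(x-\la)^2}.
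\]
With $\rho=\ee^{h\la}$, the operator $S_h$ maps these two functions to
\[
K(z)=\frac{1-\rho^2}{2|\la|(1-\rho z)(1-\rho/z)}\qquad\text{and}\qquad-\frac{h\rho z}{(1-\rho z)^2}=\tau K(z)V(z),
\]
where $V(z)=(\rho-z)/(1-\rho z)$ and $\tau=h\la/\sinh(h\la)\in(0,1)$. Note that $V^*=1/V$. Putting $W=\prod_iV_i(z_i)^{2\delta_i-1}$, we obtain
\[
F_h=\Big(u^2+v^2+\tau_1\cdots\tau_d\,uv\,(W+W^*)\Big)\prod_{i=1}^dK_i(z_i).
\]
There are real $u',v'$ with $u'^2+v'^2=u^2+v^2$ and $u'v'=\tau_1\cdots\tau_d\,uv$. The bracket then equals $(u'+v'W)(u'+v'W)^*$. So $F_h=\Theta\Theta^*$ with a real rational function $\Theta$, and $h\in\calh$ by Proposition~\ref{criterion}(b).

The choice $d=2$, $\la_1=\la_2=\la$, $\delta=(1,0)$ and $u=v=1/2$ gives \eqref{exotic}. This is the CARMA$(2,1)$ kernel with $a_1=a_2=(z-\la)^2$ and $b(z)=z$.\halmos
\end{Example}

\subsection{CARMA random fields with arbitrary roots}

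At a multiple pole the argument of Step~1 must be refined, because the order of the pole may be even. In this subsection the two variables of the plane are called $x$ and $y$.

\begin{Lemma}\label{collision}
Let $d=2$ and assume \eqref{V}. Let $\la$ be a pole of $f$ in the first variable of maximal modulus, let $M$ be its order, and let $r(y)$ be the coefficient of $(x-\la)^{-M}$ in $f$. Then either $r^-=\pm r$, or $M$ is even and $r(y)=C(y-\beta)^{-2}$ for some $\beta\in\bbc$.
\end{Lemma}
\begin{Proof}
Let $h_2>0$ be small, $R=S_{h_2}r$ and $h_0=\pi\bi/\la$. The coefficient of $(x+\la)^{-M}$ in $f$ is $(-1)^Mr^-$, and $\pm\la$ are the only poles $\al$ with $\ee^{h_0\al}=-1$. By Lemma~\ref{basic}(1), the coefficient of $(1+z_1)^{-M}$ in $F_{(h_0,h_2)}$ is $h_0^{M-1}(R+(-1)^MR^*)$. If $M$ is odd, it must vanish, and so $r^-=r$. From now on let $M$ be even.

\medskip\noindent\textbf{Step 1: $R/R^*$ has no simple zero in $\bbc\setminus\{0\}$.}
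Put $h_1=h_0+\eps$ and introduce a new variable $v$ by
\[
z_1=-\frac{2+\eps\la u}{2-\eps\la u},\qquad u=\frac{1+v}{1-v}.
\]
The inversion of $z_1$ corresponds to the inversion of $v$, so $F_h$ is also a norm in $(v,z_2)$, of bounded degree. We have $1-\ee^{\pm h_1\la}z_1=-\eps\la(u\pm1)+O(\eps^2)$, and the contributions of all other poles stay bounded as $\eps\to0$. Hence
\[
\lim_{\eps\to0}\frac{(\eps\la)^M}{h_0^{M-1}}F_h=\frac{R(z_2)}{(u+1)^M}+\frac{R^*(z_2)}{(u-1)^M}=\frac{R(z_2)v^M+R^*(z_2)}{(u-1)^M}.
\]
This limit is a norm by Lemma~\ref{closed}(2). Write $R/R^*=R_1/R_2$ with coprime polynomials. If $R_1$ has a simple non-zero root, then $\chi=R_1(z_2)v^M+R_2(z_2)$ is irreducible by Eisenstein's criterion, applied in the variable $1/v$. It is the only irreducible factor of the limit that involves both variables. So it is self-reciprocal and has multiplicity one, which is impossible.

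In the remaining steps we write $h$ for $h_2$, let $r(y)\sim Cy^{-\kappa}$, and use the notation of Lemma~\ref{basic}.

\medskip\noindent\textbf{Step 2: $\kappa$ is odd.}
By Lemma~\ref{small}(1), in a small fixed neighborhood of $-1$ the function $R$ has no pole and exactly one zero $w$, which is simple. The zero of $R^*$ near $-1$ is $1/w$. Step~1 forces $w=1/w$, that is, $w=-1$. Thus $S_h(r+r^-)(-1)=2R(-1)=0$ for all small $h$. If the even function $r+r^-$ were non-zero, this would contradict Lemma~\ref{small}(1). So $r^-=-r$.

\medskip\noindent\textbf{Step 3: $\kappa$ is even.}
By Lemma~\ref{small}(3), the $n-2$ roots of $N_h$ are simple zeros of $R$. By Step~1, each of them is a zero or a pole of $R^*$. The poles of $R^*$ are the points $\ee^{h\al_j}$, and there $R$ has a pole or, by Lemma~\ref{small}(2), a non-zero value. Hence the set of roots of $N_h$ is invariant under inversion, and their product is $\pm1$. Lemma~\ref{basic}(2) now gives
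\[
\Gamma_r(h)=\pm\ee^{h\sigma}\Gamma_r(-h)
\]
for small $h>0$. By analyticity this holds for all $h$ with a fixed sign. Comparing exponents, we see that the multiset of poles of $r$ is invariant under $\al\mapsto\sigma-\al$. Summation over all poles yields $(n-2)\sigma=0$.

If $\sigma=0$, then $\Gamma_r$ is even or odd, so $r^-=\pm r$. Otherwise $n=2$ and
\[
\frac{R(z)}{R^*(z)}=\frac{(z-\ee^{h\al_1})(z-\ee^{h\al_2})}{(1-\ee^{h\al_1}z)(1-\ee^{h\al_2}z)}.
\]
Nothing cancels, because $\al_1$, $\al_2$ and $\al_1+\al_2$ are non-zero. Step~1 then forces $\al_1=\al_2$.\halmos
\end{Proof}

\begin{Theorem}\label{class}
Let $Y$ be a CARMA$(p,q)$ random field on $\bbr^d$, $d\geq2$, such that $a_1(\cdot)$ and $b(\cdot)$ have no common roots. Then $\calh=(0,\infty)^d$ in each of the following cases:
\begin{itemize}
\item $p=1$;
\item $d=p=2$, $a_1(z)=a_2(z)=(z-\la)^2$ for some $\la<0$, and $b(z)=b_1z$.
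\end{itemize}
In all other cases $\calh$ is a null set.
\end{Theorem}
\begin{Proof}
In the first case $g$ is separable, and the second case is Example~\ref{laguerre}. By Lemma~\ref{closed}, it remains to show that \eqref{V} and $p\geq2$ imply the second case.

\medskip\noindent\textbf{Case 1: $d=2$.}
Equation~\eqref{companion} gives $(xI-A_i)^{-1}c=v(x)/a_i(x)$ and $(xI-A_1)v(y)=(x-y)v(y)+a_1(y)c$. Therefore
\[
\hat g(x,y)=\frac{G(x,y)}{a_1(x)a_2(y)},\qquad G(x,y)=\frac{a_1(x)b(y)-a_1(y)b(x)}{x-y}.
\]
Let $\la$ be a root of $a_1$ of maximal modulus and $M$ its multiplicity. Put $a_0(y)=a_1(y)/(y-\la)$ and $D(y)=G(-\la,y)$. Then $G(\la,y)=b(\la)a_0(y)$. Moreover, $D$ is coprime to $a_1$, because $D(\la')=-a_1(-\la)b(\la')/(\la+\la')\neq0$ at every root $\la'$ of $a_1$. Hence $\la$ is a pole of $f$ of order $M$, with leading coefficient
\[
r(y)=C\,\frac{a_0(y)D(-y)}{a_2(y)a_2(-y)}.
\]
The non-constant polynomial $a_0$ is coprime to both $a_0^-$ and $D$. So $a_0D^-\neq\pm a_0^-D$, that is,
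\begin{equation}\label{asym}
r^-\neq\pm r.
\end{equation}
By Lemma~\ref{collision}, $M$ is even and
\[
a_0(y)D(-y)(y-\beta)^2=Ca_2(y)a_2(-y).
\]
The roots of $a_0$ and $a_2$ lie in the left half-plane. Thus $a_2(y)=a_0(y)(y-\mu)$ for some $\mu$, and $D(-y)(y-\beta)^2=C(y-\mu)a_2(-y)$. Since $\mu$ is not a root of $a_2^-$, the number $-\beta$ is a multiple root of $a_2$, and
\[
D(y)=C\,(y+\mu)\,\frac{a_0(y)(y-\mu)}{(y+\beta)^2}.
\]
As $D$ is coprime to $a_0$, the polynomial $a_0$ divides $(y+\beta)^2$. Since $M\geq2$, the number $\la$ is a root of $a_0$. So $\beta=-\la$ and $a_1(y)=(y-\la)^p$ with $p=M\leq3$. Because $M$ is even, $p=2$. Then $a_2=a_1$, $\mu=\la$ and $D(-\la)=0$. Finally,
\[
G(x,y)=b_0(x+y-2\la)+b_1(xy-\la^2),
\]
so that $D(-\la)=-4\la b_0$ and $b_0=0$.

\medskip\noindent\textbf{Case 2: $d\geq3$.}
For $r\in\calr$, Lemma~\ref{basic}(4) shows that
\[
hS_hr(1)\to r(0)\qquad\text{and}\qquad 4h^{-1}S_hr(-1)\to-\lim_{x\to\infty}x^2r(x)\qquad\text{as }h\downarrow0.
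\]
The set $\calv$ is a closed cone, and the substitution $z_l=\pm1$ maps it into the corresponding set in $d-1$ variables. It follows that \eqref{V} is preserved if, in \eqref{laplace}, we replace a factor $(x_lI-A_l)^{-1}$ by $-A_l^{-1}$ or delete it.

Delete all factors except the first and the $j$th. Case~1 gives $p=2$, $a_1=a_j=(z-\la)^2$ and $b_0=0$, for every $j\geq2$. Now keep the first two factors, replace the third by $-A_1^{-1}$ and delete the others. The result is the planar CARMA random field with matrices $A_1,A_1$ and vector $-b^\top A_1^{-1}=(-b_1,0)$. By Case~1 it violates \eqref{V}, a contradiction.\halmos
\end{Proof}

\subsection{Square lattices}

The square lattices form a null set of meshes, so the preceding theorems say nothing about them. On the plane, the collision argument also works when both mesh sizes move together.

\begin{Theorem}\label{square}
Let $Y$ be a GCARMA random field on $\bbr^2$ such that $A_1$ and $A_2$ are diagonalizable and $\ga(t_1,t_2)\not\equiv\ga(-t_1,t_2)$. Let $h\in(0,\infty)^2$.
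\begin{enumerate}
\item[(1)] The set $\{\tau>0\colon\tau h\in\calh\}$ has no accumulation point in $[0,\infty)$.
\item[(2)] If all entries of $A_1$, $A_2$, $b$, $c$ and $h$ are algebraic numbers, then $h\notin\calh$.
\end{enumerate}
The assumptions hold for every CARMA$(p,q)$ random field on $\bbr^2$ with $p\geq2$ for which each of $a_1$ and $a_2$ has distinct roots and $a_1$ is coprime to $b$.
\end{Theorem}
\begin{Proof}
Write $f(x,y)=\sum_{\al,\beta}c_{\al\beta}(x-\al/h_1)^{-1}(y-\beta/h_2)^{-1}$, where only finitely many $c_{\al\beta}$ are non-zero. Then
\[
F_{\tau h}(z)=\sum_{\al,\beta}\frac{c_{\al\beta}}{(1-\ee^{\tau\al}z_1)(1-\ee^{\tau\beta}z_2)},\quad\tau\in\bbc.
\]
From $f=f^-$ we get $c_{-\al,-\beta}=c_{\al\beta}$. Hence
\[
T_{\al\beta}:=c_{\al\beta}+c_{-\al,\beta}=c_{\al\beta}+c_{\al,-\beta}
\]
is even in each index. By assumption $f$ is not even in $x$, so $T\neq0$. Let $\la$ have maximal modulus among all first and second indices of non-zero entries of $T$. By symmetry we may assume that it is a first index.

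For $\tau_0=\pi\bi/\la$, the coefficient of $(1+z_1)^{-1}$ in $F_{\tau_0h}$ is
\[
\sum_{|\beta|\leq|\la|}\frac{T_{\la\beta}}{1-\ee^{\pi\bi\beta/\la}z_2}.
\]
The denominators are distinct, except for $\beta=\pm\la$, and these two terms have the same numerator. So the sum is non-zero, $F_{\tau_0h}$ is not a norm, and $P_{\tau_0h}\notin\calv$. There is thus a polynomial $\Delta$ with rational coefficients, vanishing on $\calv$, such that the entire function $\tau\mapsto\Delta(P_{\tau h})$ is not identically zero. This proves (1).

In the situation of (2), this function has the form $\sum_jd_j\ee^{\tau\mu_j}$ with distinct algebraic $\mu_j$ and algebraic $d_j$, not all zero. By the Lindemann--Weierstrass theorem (see \citet[Theorem~1.4]{Baker75}), the exponentials of distinct algebraic numbers are linearly independent over the algebraic numbers. So the function does not vanish at $\tau=1$.

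For the last claim, the residues of $f$ at $x=\la$ and $x=-\la$ are $r$ and $-r^-$, in the notation of the proof of Theorem~\ref{class}. By \eqref{asym}, whose derivation did not use \eqref{V}, the function $f$ is not even in $x$.\halmos
\end{Proof}

\begin{Example}
The kernel $\ee^{-(s_1+s_2)}+\ee^{-2(s_1+s_2)}$ of Example~4.15 in \cite{Pham18} is the CARMA$(2,1)$ kernel with $a_1=a_2=(z+1)(z+2)$ and $b(z)=2z+3$. By Theorem~\ref{square}, the sampled field has finite order on no lattice with algebraic mesh sizes. The kernel $(\ee^{-s_1}+\ee^{-2s_1})\ee^{-s_2}$ of Example~4.16 in \cite{Pham18} is separable, so it has finite order on every lattice.

Exceptional meshes do occur. The choice $a_1=a_2=(z+1)^2+4\pi^2$ and $b(z)=z+1$ gives the kernel $\ee^{-(s_1+s_2)}\cos(2\pi(s_1+s_2))$. It satisfies \eqref{alias} whenever $2h_1$ and $2h_2$ are integers. On these lattices the sampled field is an autoregression with i.i.d. noise. Hence the null sets in Theorems~\ref{split} and \ref{class} need not be empty, and algebraicity cannot be dropped in Theorem~\ref{square}(2).\halmos
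\end{Example}

Two questions remain open. First, we have not classified the GCARMA kernels outside the CARMA class that have two or more non-diagonalizable matrices. We conjecture that $\calh$ is a null set unless $g$ is a product, over disjoint groups of coordinates, of univariate kernels and kernels of the form \eqref{binomial}. Second, Theorem~\ref{square} does not cover multiple roots, axially symmetric autocovariances, or cubic lattices with $d\geq3$. On a prescribed lattice, these cases still have to be decided by Proposition~\ref{criterion}.

\end{document}
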